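\documentclass[10pt]{scrarticle}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=teal]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand\FF{\mathbb F}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\id{\operatorname{id}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\Nm{\operatorname{Nm}}
\newcommand\hss{h^{\mathrm{ss}}}
\newcommand\ps[1]{[\![#1]\!]}
\newcommand\ls[1]{(\!(#1)\!)}
\newcommand\tate{\langle\tau\rangle}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\wt{\widetilde}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
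\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deftn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A class formula of minimal size\\for effective Anderson motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\setcounter{tocdepth}{1}

\begin{abstract}
We refine the class formula with variable of Caruso, Gazda and Lucas.
The Lie algebra of an effective Anderson motive has a canonical subspace,
its core, and the $L$-series is the regulator of the units lying in the core.
After semisimplification, this regulator has the smallest possible size.
We prove this by counting the zeros of the $L$-series, at every place, up to
a bounded error.
We also decide the two conjectures of Caruso, Gazda and Lucas. Their
superconvergence conjecture is false, and we find the exact order for every
motive. Their nondeterminantal class formula holds after inverting any one
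prime, but not integrally: a Drinfeld module satisfies it exactly when its
base field is its field of quasi-endomorphisms.
\medskip

\noindent
\textsc{MSC~2020.} Primary 11G09; Secondary 11M38, 11R58.
\end{abstract}

\tableofcontents

\bigskip

Taelman's class formula~\cite{taelman} computes a special $L$-value of a
Drinfeld module from a class module and a regulator. Anglès, Ngo Dac and
Tavares Ribeiro~\cite{ANT} obtained a version with a variable for admissible
Anderson modules, and Caruso, Gazda and Lucas~\cite{CGL} recently proved it
for all effective Anderson motives.

We recall their result. Let $K$ be the function field of a smooth projective
curve over a field $\FF$ with $q$ elements, let $\infty$ be a place of $K$, and
let $A$ be the ring of functions with no pole outside $\infty$. Let $R$ be
the integral closure of $A$ in a finite extension $L$ of $K$. An effective
Anderson $A$-motive $M$ over $R$ has an $L$-series $L(M;\tau)$ and a module of
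units $U_M$, and the main theorem of~\cite{CGL} reads
\[
\mathrm{det}_{A[\tau]}\big(U_M\big)=L(M;\tau)\cdot
\mathrm{det}_{A[\tau]}\big(\Lie_M(R[\tau])\big).
\]
These determinants have size $d=\dim_K V$, where $V=\Lie_M(L)$.
Two conjectures of~\cite{CGL} go further. The first one predicts a formula
which holds before taking determinants. The second one, modelled on Taelman's
conjecture~\cite{taelman-conj}, predicts that $L(M;\tau)$ converges as fast as
a regulator of size $w=\dim_K V/\mathfrak jV$, where $\mathfrak j$ is the
kernel of the multiplication $A\otimes R\to R$.

In this article, we find how large the regulator has to be, and we decide both
conjectures. We call \emph{core} of $M$ the smallest $K$-subspace
$V^\circ\subset V$ which contains almost all the coefficients of $\log_M(x)$,
for each $x$ in the comotive. We write $h(M)$ for its dimension, and $\hss(M)$
for the sum of the $h(M_i)$ over the composition factors $M_i$ of $M$. The two
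numbers agree when $M$ is semisimple. Let $U_M^\circ$ be the module of units
with all their coefficients in $V^\circ$. The core also contains an
$A$-lattice $\Lie^\circ_M(R)$, which is defined algebraically
(Definition~\ref{def:coreunits}). Our main theorem is the following.

\begin{thmA}
Let $M$ be an effective Anderson $A$-motive over $R$.
\begin{enumerate}
\item Reduction modulo $V^\circ$ identifies $K\otimes_A(U_M/U_M^\circ)$ with
$(V/V^\circ)[\tau]$. The $A[\tau]$-module $U_M^\circ$ is projective of rank
$h(M)$, and
\[
\mathrm{det}_{A[\tau]}\big(U^\circ_M\big)=L(M;\tau)\cdot
\mathrm{det}_{A[\tau]}\big(\Lie^\circ_M(R)[\tau]\big).
\]
\item For every place $v$ of $K$, the number of zeros of $L(M;\tau)$ in the
disc $|\tau|_v\le\rho$ is
\[
\hss(M)\cdot\log_q\log\rho+O(1)\qquad(\rho\to\infty).
\]
\item The least degree of a polynomial over $K_\infty(\tau)$ which expresses
$L(M;\tau)$ in terms of coordinates of units of Anderson $A$-motives is
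$\hss(M)$.
\end{enumerate}
\end{thmA}

Compared to~\cite{CGL}, the gains are as follows. First, the regulator has size
$h(M)$ instead of $d$, and the rest of $U_M$ is described without taking
determinants. For the $n$-th tensor power of the Carlitz module over $\FF[t]$,
for instance, $d=n$ and $h(M)=1$. Second, by~(iii), the formulas~(i) for the
composition factors of $M$ cannot be shortened, even with units of other motives.

Third, the convergence estimates of \cite[\S4.2]{CGL} and
\cite[Theorem~2.2.6]{CG} are only upper bounds, and the exponent in the latter
depends on the degree of the place. Part~(ii) gives the exact order of
superconvergence: it is $1/\hss(M)$ at all places. We exhibit simple motives with
$w=1$ and $\hss(M)$ arbitrarily large, so the second conjecture of~\cite{CGL} is
false. For Goss zeta functions of the projective line and of ordinary curves, much
finer results on the zeros are due to Wan, Sheats, and Kramer-Miller and
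Upton~\cite{wan,sheats,KU}.

Part~(i) is deduced from the formula of~\cite{CGL}. Its prototype is the formula of
Anderson and Thakur for Carlitz zeta values~\cite{AT}. The closest earlier work
is~\cite{ANT-special}, which proves Taelman's conjecture for a class of $t$-modules
containing the mixed, $A$-finite and uniformizable ones with Hodge--Pink weights at
least $1$. The idea that the logarithm eventually takes its coefficients in a small
subspace comes from there. What~(i) adds is an integral statement with no hypothesis
on $A$ or $M$. The main difficulty in Theorem~A is the lower bound in~(ii), for
which we must rule out cancellations in the regulator.

We now turn to the first conjecture. For a nonzero ideal $J$ of $R$, let
$U_M^{(J)}$ be the module of $J$-units. Given a ring $A'$ between $A$ and $K$, we
say that $M$ \emph{satisfies the nondeterminantal class formula over $A'$} if there
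are $K_\infty\tate$-linear endomorphisms $\alpha^{(J)}$ of $\Lie_M(L_\infty\tate)$
such that
\[
\alpha^{(J)}\big(A'\otimes_A\Lie_M(J[\tau])\big)=A'\otimes_AU_M^{(J)}
\quad\text{for all }J,\qquad \lim_{J\to0}\alpha^{(J)}=\id .
\]
In \cite[\S3.2]{CGL}, this is proved for $A'=K$ and conjectured for $A'=A$.

\begin{thmB}
Let $E$ be the Anderson module over $L$ attached to $M$.
\begin{enumerate}
\item For every maximal ideal $v$ of $A$, the nondeterminantal class formula holds
over the ring $A[1/v]$ of functions with no pole outside $\infty$ and $v$.
\item If it holds over $A$, then every homothety of the $L$-vector space $V$ is the
differential of an element of $K\otimes_A\End_L(E)$.
\item If $E$ is a Drinfeld module, it holds over $A$ if and only if the
differential identifies $K\otimes_A\End_L(E)$ with $L$.
\end{enumerate}
\end{thmB}

In particular, the conjecture fails for the Carlitz module as soon as $L\ne K$, and
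for its higher tensor powers over every $L$.

Two questions are left open. We do not classify the motives of higher dimension
which satisfy the nondeterminantal formula over $A$. Also, our minimality statement
concerns the series $L(M;\tau)$, and not its value at $1$.

\section{Anderson motives and their core}
\label{sec:motives}

We keep the above notation and follow the conventions of~\cite{CGL}. The
characteristic of $\FF$ is $p$, and $R[\tau]$ is the Ore ring in which
$\tau b=b^q\tau$. A \emph{motive} is a left $A\otimes R[\tau]$-module $M$, finitely
generated and projective over $R[\tau]$, such that $\mathfrak j$ acts nilpotently on
$M/R[\tau]\tau M$. We set
\[
E_M(X)=\Hom_{R[\tau]}(M,X),\qquad \Lie_M(X)=\Hom_R(M/R[\tau]\tau M,X),
\]
and $\Lambda=\Lie_M(R)$, so that $\Lie_M(J)=J\Lambda$. The field $K$ always acts on
$V$ through the action of $A$ on $M$, whereas $L$ acts by \emph{homotheties}. We put
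$e=\dim_LV$.

A \emph{choice of coordinates} is a basis of $L[\tau]\otimes_{R[\tau]}M$. It is a
basis of $M$ at almost all primes, and it describes the Anderson module $E$ by
matrices $\phi_a\in M_e(L[\tau])$. Conversely, every Anderson module over $L$ given
by such matrices has a \emph{model} $M$. Indeed, one takes an $A$-stable
$R$-lattice in $L^e$ and scales it until the $\phi_a$ are integral. For a matrix
$B$, we write $B^{(j)}$ for the matrix of $q^j$-th powers of its entries.

Fix a power $Q\ge e$ of $q$. For $a\in K$, the element $a^Q$ acts on $V$ as the
homothety of ratio $a^Q$. This has two consequences. At each place of $K$, the two
structures on $V$ define equivalent norms. Moreover, if $L_s$ is the separable
closure of $K$ in $L$, then $V$ is a vector space over $K\otimes_{K^Q}L_s^Q=L_s$.
We always use this $L_s$-structure. It extends the action of $K$, and it is given by
homotheties on $L^{q^j}$ for large $j$.

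\subsection{Units and formal units}

For a maximal ideal $\p$ of $R$ with residue field $\FF_\p$, let $z_\p(M)$ be the
generator with constant term $1$ of the Fitting ideal of the $K[\tau]$-module
$K\otimes_AE_M(\FF_\p[\tau])$. For a nonzero ideal $J$, one defines
\[
L^{(J)}(M;\tau)=\prod_{\p\nmid J}z_\p(M)^{-1},\qquad
U_M^{(J)}=\big\{u\in\Lie_M(L_\infty\tate)\,\big|\,\exp_M(u)\in E_M(J[\tau])\big\}.
\]
Here $L_\infty=L\otimes_KK_\infty$, and $\tate$ denotes series whose coefficients
tend to $0$. We omit $J$ when $J=R$. The expressions ``$J$ small enough'' and
``$J\to0$'' refer to inclusion of nonzero ideals. We shall use the following results.

\begin{thm}[{\cite[\S\S1.4, 2.2, 3.1, 4.1]{CGL}}]
\label{thm:CGL}
Let $J$ be a nonzero ideal of $R$.
\begin{enumerate}
\item There is an automorphism of the $K_\infty\tate$-module
$\Lie_M(L_\infty\tate)=K_\infty\tate\otimes_KV$ which is the identity modulo $\tau$,
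maps $\Lie_M(J[\tau])$ onto $U_M^{(J)}$, and has determinant $L^{(J)}(M;\tau)$.
\item The series $L^{(J)}(M;\tau)$ tends to $1$ in $K_\infty\tate$ as $J\to0$.
\item The coefficient of $\tau^j$ in a given unit has norm $O(\varepsilon^{q^j})$
for some $\varepsilon<1$.
\end{enumerate}
\end{thm}

For $x\in E_M(L\ps\tau)$, write $\log_M(x)=\sum_jc_j(x)\tau^j\in V\ps\tau$. By
linearity of the logarithm,
\begin{equation}
\label{eq:cj}
c_j(ax)=a\,c_j(x),\qquad c_j(xb)=b^{q^j}c_j(x),\qquad c_{j+1}(x\tau)=c_j(x)
\qquad(a\in A,\ b\in L).
\end{equation}
We fix generators $y_1,\dots,y_s$ of the right $R[\tau]$-module $E_M(R[\tau])$.
Since $M$ is projective, we have $E_M(X)=\sum_iy_iX$ for every $X$. With a subscript
$\p$ denoting localization, we define the modules of \emph{formal units}
\[
\widehat U^{(J)}_\p=\log_ME_M\big(J_\p\ps\tau\big),\qquad
\widehat U^{(J)}=\log_ME_M\big(J\ps\tau\big)=\bigcap_\p\widehat U_\p^{(J)}.
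\]

\begin{lem}
\label{lem:formal}
\begin{enumerate}
\item We have $U_M^{(J)}=\widehat U^{(J)}\cap\Lie_M(L_\infty\tate)$ and
$\widehat U^{(J)}=A\ps\tau\cdot U_M^{(J)}$.
\item Let $J$ be divisible by a large enough power of $\p$. Then
$\widehat U_\p^{(J)}=(J\Lambda)_\p\ps\tau$, and each $x\in E_M(J[\tau])$ satisfies
$|c_j(x)|_\p=O(\varepsilon^{q^j})$ for some $\varepsilon<1$.
\end{enumerate}
\end{lem}

\begin{proof}
The exponential preserves Tate series and $J$ is discrete in $L_\infty$, whence the
first equality. The second follows by successive approximation, because the constant
terms of both $U_M^{(J)}$ and $\widehat U^{(J)}$ form the module $J\Lambda$.

For~(ii), let $t\in A$ be nonconstant, with image $\theta$ in $L$. In coordinates,
write $\phi_t=\sum B_i\tau^i$ and $\log_M=\sum\ell_j\tau^j$. Then
\begin{equation}
\label{eq:rec}
B_0\ell_j-\ell_jB_0^{(j)}=\sum_{i\ge1}\ell_{j-i}B_i^{(j-i)}.
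\end{equation}
The operator applied to $\ell_j$ on the left is $\theta-\theta^{q^j}$ plus a
nilpotent operator of norm at most $C^{q^j}$, where $C$ denotes various constants.
By the product formula, $|\theta-\theta^{q^j}|_\p\ge C^{-q^j}$. Hence
$|\ell_j|_\p\le C^{q^j}\max_{i<j}|\ell_i|_\p$, and by induction
$|\ell_j|_\p\le C^{q^j}$. The same bound then holds for the $c_j(y_i)$.
If $J$ is divisible enough by $\p$, the estimate follows from~\eqref{eq:cj}.
Moreover $b^{q^j-1}c_j(y_i)\in\Lambda_\p$ for all $b\in J_\p$, so that
$\widehat U_\p^{(J)}\subset(J\Lambda)_\p\ps\tau$. Successive approximation gives
equality.
\end{proof}

\subsection{The core}

\begin{deftn}[Core]
The \emph{core} of $M$ is the smallest $K$-subspace $V^\circ$ of $V$ such that
\[
\log_ME_M(L[\tau])\subset V[\tau]+V^\circ\ps\tau .
\]
We set $h(M)=\dim_KV^\circ$.
\end{deftn}

The core exists because this condition is stable under finite intersections. It
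depends only on $E$.

\begin{lem}
\label{lem:core}
\begin{enumerate}
\item For every large $k$, the core is the $L_s$-span of the $c_j(y_i)$ with $j\ge k$.
\item A finite purely inseparable extension of $L$ leaves $V^\circ$ unchanged. A
finite separable extension $L'/L$ multiplies $h(M)$ by $[L':L]$.
\end{enumerate}
\end{lem}

\begin{proof}
The spans in~(i) decrease with $k$, so they stabilize, and they contain $V^\circ$
by~\eqref{eq:cj}. Conversely, let $b$ generate $L_s$ over $K$. Then so does
$b^{q^j}$, and $c_j(y_ib^l)\in V^\circ$ for $0\le l<[L_s:K]$ and large $j$. Thus
$L_s\,c_j(y_i)\subset V^\circ$ for large $j$.

By~(i), the core over a finite extension $L'$ is $L'_sV^\circ$. If $L'/L$ is purely
inseparable, then $L'_s=L_s$. If it is separable, then
$L'\otimes_LV=L'_s\otimes_{L_s}V$.
\end{proof}

Let $L^\flat$ be the perfect closure of $L$. We call $N_M=E_M(L^\flat[\tau])$ the
\emph{comotive} of $M$. It is a free right module of rank $e$ over $L^\flat[\tau]$,
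which is a left and right principal ideal domain. By Lemma~\ref{lem:core}, each
$x\in N_M$ has $c_j(x)\in V^\circ$ for large $j$.

\begin{rem}[Bound by the rank]
If $N_M$ is finitely generated projective of rank $r$ over $A\otimes L^\flat$, then
$h(M)\le r\,[L_s:K]$. Indeed, $N_M$ descends to a projective module $N'$ over
$A\otimes L'$, for a finite subextension $L'$ of $L^\flat$. For large $j$, the
$L_s$-span $W_j$ of $c_j(N')$ is a quotient of the base change of $N'$ along
$a\otimes b\mapsto ab^{q^j}$. So it has dimension at most $r$ over $L_s$.
By~\eqref{eq:cj}, the $W_j$ are eventually increasing, and they stabilize
at~$V^\circ$.
\end{rem}

\subsection{Motives up to isogeny}
\label{ssec:isogeny}

\begin{lem}
\label{lem:isogeny}
Let $N,N'$ be comotives, and let $\mathcal M\supset N'$ be a right
$A\otimes L^\flat[\tau]$-module on which $\tau$ is injective. Let
$f:N\to\mathcal M$ be a linear map such that $f^{-1}(N')$ has finite codimension
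over $L^\flat$. Then $af(N)\subset N'$ for some nonzero $a\in A$.
\end{lem}

\begin{proof}
Let $t$ and $\theta$ be as above. The module $N_1=f^{-1}(N')$ is free over
$L^\flat[\tau]$, of the same rank $e$ as $N$. Its graph is the kernel of a map
$N\oplus N'\to\mathcal M$, so $N_1/N_1\tau$ embeds in $N/N\tau\oplus N'/N'\tau$.
Hence $t$ has characteristic polynomial $(T-\theta)^e$ on $N_1/N_1\tau$, as it has
on $N/N\tau$. Filtering $N/N_1\tau$ in two ways, we find that $t$ has the same
characteristic polynomial $\chi$ on $N/N_1$ and on $N\tau/N_1\tau$. These two spaces
are Frobenius twists of each other. Therefore $\chi\in\FF[T]$, and $a=\chi(t)$ works.
\end{proof}

A \emph{submotive} is an $A$-stable direct summand of the $L^\flat[\tau]$-module
$N_M$. Let $L^\flat(\tau)$ be the skew field of fractions of $L^\flat[\tau]$.
Submotives correspond to the $A\otimes L^\flat(\tau)$-submodules of
\[
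\mathbf N_M=N_M\otimes_{L^\flat[\tau]}L^\flat(\tau).
\]
We say that $M$ is \emph{simple} or \emph{semisimple} if $\mathbf N_M$ is. When $M$
is simple, every nonzero $A\otimes L^\flat[\tau]$-submodule of $N_M$ has finite
codimension.

In coordinates adapted to a composition series, the $\phi_a$ are block triangular.
The diagonal blocks define simple Anderson modules over a finite purely inseparable
extension of $L$. We call models $M_i$ of these the \emph{composition factors} of
$M$, and we set
\[
\hss(M)=\sum_ih(M_i).
\]
Lemma~\ref{lem:isogeny} gives
$\Hom(\mathbf N_M,\mathbf N_{M'})=K\otimes_A\Hom(N_M,N_{M'})$. A morphism $f$ of
comotives satisfies $\log_{M'}\circ f=df\circ\log_M$, so its differential $df$
respects the cores. It follows that $h(M)$ depends only on $\mathbf N_M$ and is
additive on direct sums. Thus $\hss(M)$ is well defined, and it equals $h(M)$ when
$M$ is semisimple.

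We write $\doteq$ for equality up to a nonzero rational function of $\tau$.
A change of model affects finitely many Euler factors, and a purely inseparable
extension changes neither the primes nor their residue fields. Hence
\begin{equation}
\label{eq:devissage}
L(M;\tau)\doteq\prod_iL(M_i;\tau).
\end{equation}

Finally, let $t\in A$ be nonconstant and $K_0=\FF(t)$. Since $\FF$ is perfect, $L$
is separable over the largest purely inseparable extension $L_0$ of $K_0$ that it
contains. We view $E$ as an $\FF[t]$-module, and let $M_0$ be a model of its Weil
restriction to $L_0$.

\begin{lem}
\label{lem:restriction}
We have $L(M_0;\tau)\doteq\Nm_{K/K_0}L(M;\tau)$. If $M$ is simple, then
$\hss(M_0)=[K:K_0]\,h(M)$.
\end{lem}

\begin{proof}
For almost all primes $\p_0$ of $L_0$, we have
$E_{M_0}(\FF_{\p_0}[\tau])=\bigoplus_{\p\mid\p_0}E_M(\FF_\p[\tau])$. This gives the
first assertion.

We also have $E_{M_0}(L_0[\tau])=E_M(L[\tau])$, with the same logarithm. The core
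of $M_0$ is stable under $A$ by functoriality, so it equals $V^\circ$, and
$h(M_0)=[K:K_0]\,h(M)$.
Over a Galois closure $\wt L$ of $L/L_0$, the Weil restriction is the product of the
base changes of $E$ along the $L_0$-embeddings $\iota:L\to\wt L$. Consider the socle
of one of these, as an $\FF[t]$-motive. It is stable under $A$ and under
$\mathrm{Gal}(\wt L/\iota L)$, so it descends to a nonzero submotive of $N_M$.
If $M$ is simple, $M_0$ therefore becomes semisimple over $\wt L$. It is then
isogenous over $\wt L$ to the sum of the base changes of its composition factors.
Lemma~\ref{lem:core}.(ii) now gives $\hss(M_0)=h(M_0)$.
\end{proof}

\section{The reduced class formula}
\label{sec:reduced}

\begin{deftn}[Core units]
\label{def:coreunits}
For a nonzero ideal $J$ of $R$, we set
\[
U_M^{(J),\circ}=U_M^{(J)}\cap V^\circ\ps\tau,\qquad
\Lie_M^\circ(J)=\big\{c_0(x)\,\big|\,x\in E_M(J[\tau]),\ \log_M(x)\in V^\circ\ps\tau\big\}.
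\]
\end{deftn}

No convergence condition enters the definition of $\Lie_M^\circ(J)$. By definition
of the core, reduction modulo $V^\circ$ is a map
\[
\mathrm{red}:U_M^{(J)}\longrightarrow(V/V^\circ)[\tau],
\]
and its kernel is $U_M^{(J),\circ}$. Let $\overline{J\Lambda}$ be the image of
$J\Lambda$ in $V/V^\circ$.

\begin{thm}
\label{thm:reduced}
For every nonzero ideal $J$ of $R$, the map $\mathrm{red}$ becomes surjective after
tensoring by $K$. The $A[\tau]$-module $U_M^{(J),\circ}$ is projective of rank
$h(M)$, and
\[
\mathrm{det}_{A[\tau]}\big(U_M^{(J),\circ}\big)=L^{(J)}(M;\tau)\cdot
\mathrm{det}_{A[\tau]}\big(\Lie_M^\circ(J)[\tau]\big)
\]
inside $K_\infty\tate\otimes_K\det_KV^\circ$. If $J$ is small enough, then the image
of $\mathrm{red}$ is a submodule of finite index of $\overline{J\Lambda}[\tau]$, and
$\Lie_M^\circ(J)=\Lie_M(J)\cap V^\circ$.
\end{thm}

The proof rests on two lemmas.

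\begin{lem}
\label{lem:finiteindex}
If $J$ is small enough, the image of $\mathrm{red}$ is a submodule of finite index
of $\overline{J\Lambda}[\tau]$, and $\tau$ acts bijectively on the quotient.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:core}, there is $k$ such that $b^{q^j}c_j(y_i)\in V^\circ$ for all
$b\in L$, all $i$ and all $j\ge k$. Assume that $J\,c_j(y_i)\subset\Lambda$ for
$j<k$. Then $c_j(y_ib)\in J\Lambda+V^\circ$ for all $b\in J$ and all $j$. So the
image of $\mathrm{red}$ lies in $\overline{J\Lambda}[\tau]$. Let $Y$ be the quotient.
Theorem~\ref{thm:CGL}.(i) shows that
\[
Y=Y\tau\qquad\text{and}\qquad K_\infty\tate\otimes_{A[\tau]}Y=0 .
\]
By Nakayama's lemma, $Y$ is killed by some $f\in1+\tau A[\tau]$. Let
$g\in1+\tau K[\tau]$ generate the annihilator of $K\otimes_AY$. As $g$ divides $f$,
its inverse roots are integral over $A$, so $g\in A[\tau]$. On the other hand, $g$ is
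a unit of $K_\infty\tate$, so its nonconstant coefficients have norm less than $1$.
Hence $g=1$, and $Y$ is killed by a nonzero $a\in A$. The ring $A[\tau]/(a,f)$ is
finite, so $Y$ is finite. The surjection $\tau:Y\to Y$ is then bijective.
\end{proof}

\begin{lem}
\label{lem:constant}
For every $J$, the constant term induces an isomorphism
$U_M^{(J),\circ}/U_M^{(J),\circ}\tau\simeq\Lie_M^\circ(J)$.
\end{lem}

\begin{proof}
A core unit with zero constant term is $\tau$ times a core unit, whence injectivity.
Let $x\in E_M(J[\tau])$ be such that $\log_M(x)\in V^\circ\ps\tau$. By
Lemma~\ref{lem:formal}.(i), $\log_M(x)$ comes from an element of
$A\ps\tau\otimes_{A[\tau]}U_M^{(J)}$. This element maps to zero in
$A\ps\tau\otimes_A(V/V^\circ)\subset(V/V^\circ)\ps\tau$. Since $A\ps\tau$ is flat
over $A[\tau]$, we get $\log_M(x)\in A\ps\tau\cdot U_M^{(J),\circ}$. This proves
surjectivity.
\end{proof}

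\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
The modules $U_M^{(J)}$ grow with $J$, so Lemma~\ref{lem:finiteindex} gives the first
assertion for all $J$. The module $U_M^{(J),\circ}$ is the kernel of a map between
finitely generated projective modules over $A[\tau]$, a ring of global dimension
$2$. It is therefore projective, and its rank is $h(M)$.

Take a $K[\tau]$-basis of $K\otimes_AU_M^{(J),\circ}$, and complete it by lifts of a
$K$-basis of $V/V^\circ$. This gives a basis of $K\otimes_AU_M^{(J)}$. Its matrix in
a suitable basis of $V$ is block triangular, and the second diagonal block is the
identity. By Theorem~\ref{thm:CGL}.(i), the invertible $A[\tau]$-module
\[
L^{(J)}(M;\tau)^{-1}\cdot\mathrm{det}_{A[\tau]}\big(U_M^{(J),\circ}\big)
\]
thus generates $K[\tau]\otimes_K\det_KV^\circ$ over $K[\tau]$. Its divisor only
involves primes of $A[\tau]$ extended from $A$, so it equals $\mathfrak a[\tau]$ for
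an $A$-line $\mathfrak a\subset\det_KV^\circ$. Setting $\tau=0$ and using
Lemma~\ref{lem:constant}, we find $\mathfrak a=\det_A\Lie_M^\circ(J)$.

For small $J$, Lemma~\ref{lem:finiteindex} identifies the reduction modulo $\tau$ of
the image of $\mathrm{red}$ with $\overline{J\Lambda}$. We obtain an exact sequence
$0\to\Lie^\circ_M(J)\to J\Lambda\to\overline{J\Lambda}\to0$, which is the last
assertion.
\end{proof}

\begin{rem}
Evaluating at $\tau=1$ expresses $L(M;1)$ as a determinant of $h(M)$ Taelman units.
When the map $V^\circ\to V/\mathfrak jV$ is bijective, this is the formula predicted
in~\cite{taelman-conj}, up to a factor in $K^\times$.
\end{rem}

\section{Zeros and convergence}
\label{sec:zeros}

Let $v$ be a place of $K$, and let $\CC_v$ be a completed algebraic closure of
$K_v$. For $J$ small enough, the coefficients of $J$-units are $v$-adically
$O(\varepsilon^{q^j})$, by Theorem~\ref{thm:CGL}.(iii) or Lemma~\ref{lem:formal}.(ii).
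The class formula then shows that $L^{(J)}(M;\tau)$ is entire on $\CC_v$. For any
$J$, it is therefore the quotient of an entire function by a polynomial.

\begin{deftn}[Density]
Such a quotient has \emph{density $\delta$} if the number of its zeros in the disc
$|\tau|_v\le\rho$, counted with multiplicity, is $\delta\log_q\log\rho+O(1)$ as
$\rho\to\infty$.
\end{deftn}

Densities are additive on products and compatible with $\doteq$. The aim of this
section is the following theorem.

\begin{thm}
\label{thm:density}
For every place $v$ and every $J$, the series $L^{(J)}(M;\tau)$ has density $\hss(M)$.
\end{thm}

Let $\mathrm{NP}$ be the Newton polygon of an entire function, and let $\delta>0$.
The function has density $\delta$ if and only if its $n$-th slope $s_n$ satisfies
$s_n\asymp q^{n/\delta}$. This is in turn equivalent to
\begin{equation}
\label{eq:NP}
\mathrm{NP}(n)\asymp q^{n/\delta}\qquad(n\to\infty).
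\end{equation}
One direction follows by summing the slopes. For the other, use the inequalities
$(\mathrm{NP}(n)-\mathrm{NP}(n-l))/l\le s_n\le\mathrm{NP}(n)$, with $l$ large and fixed.

\subsection{A nonvanishing result}
\label{ssec:nonvanishing}

This subsection does not involve motives. Let $k$ be a field of characteristic $p$
and $\varpi$ an indeterminate. We endow
\[
\cF=k(\varpi)\qquad\text{and}\qquad\wt\cF=\bigcup_nk(\varpi^{1/q^n})
\]
with a $\varpi$-adic absolute value, trivial on $k$, and we write $F$ and $\wt F$
for their completions. Let $\varphi$ be the continuous $k$-automorphism of $\wt F$
given by $\varpi^a\mapsto\varpi^{qa}$. Every $y\in\wt F$ has a unique expansion
\[
y=\sum_{a\in\ZZ[1/q]\cap[0,1)}\mu_a(y)\,\varpi^a,\qquad\mu_a(y)\in F .
\]
The maps $\mu_a$ are $F$-linear, they send $\wt\cF$ to $\cF$, and
$|\mu_a(y)|\le|y|/|\varpi|$.

A \emph{$\varphi$-module} over $\cF$ or $F$ is a finite dimensional vector space $D$
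with a semilinear map $\varphi$ whose matrix is invertible. On
$\wt D=\wt F\otimes D$, the map $\varphi$ is bijective, and the $\mu_a$ act through
the first factor. The sup norm in a basis satisfies $|\varphi y|\asymp|y|^q$.
Therefore $\|y\|=\lim_j|\varphi^jy|^{1/q^j}$ is an equivalent norm, and
$\|\varphi y\|=\|y\|^q$.

For a complete extension $\Omega$ of $\wt F$, let $\mathcal B_\Omega$ be the ring of
series $\sum_{j\in\ZZ}b_jz^j$ over $\Omega$ which converge for $1<|z|<\infty$. We
give it the multiplicative norm $\max_j|b_j|2^j$, and we put $\pi=z^{-1}$. The maps
$\varphi$ and $\mu_a$ act on series coefficient by coefficient. Sums such as those
below are classical in the theory of vector bundles with a Frobenius
structure~\cite{HP}.

\begin{prop}
\label{prop:nonvanishing}
Let $D$ be a simple $\varphi$-module over $\cF$ with $\End(D)=k$, and let
$x_1,\dots,x_r\in D$ be linearly independent over $k[\varphi]$. Let
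$P:\wt D\to\Omega^r$ be an $\wt F$-linear map whose image spans $\Omega^r$. Assume
that $|P(\varphi^jx_i)|\le\varepsilon^{q^j}$ for some $\varepsilon<1$, all $i$ and
all $j\in\ZZ$. Then the vectors
\[
G_i=\sum_{j\in\ZZ}P(\varphi^jx_i)\,z^j\in\mathcal B_\Omega^r\qquad(1\le i\le r)
\]
have nonzero determinant.
\end{prop}

We need two lemmas. In the second one, the study of the module of relations is the
usual Kolchin--Ostrowski argument, and the bound on poles is in the spirit of
Tamagawa's proof of the Tate conjecture~\cite{tamagawa}.

\begin{lem}
\label{lem:descent}
Let $D$ be a $\varphi$-module over $F$. Every $\varphi$-stable $\wt F$-subspace of
$\wt D$ is defined over $F$.
\end{lem}

\begin{proof}
Passing to an exterior power, we may assume that the subspace is a line $\wt Fy$.
Write $\varphi^jy=b_jy$. For some $n$, there is $y'\in\varphi^{-n}(D)$ with
$\|y-y'\|<\|y\|$. Then $b_j^{-1}\varphi^jy'$ tends to $y$, and $\varphi^jy'\in D$ for
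$j\ge n$. So our line is a limit of $F$-rational lines, and $F$ is closed in $\wt F$.
\end{proof}

\begin{lem}
\label{lem:span}
Let $D$ and the $x_i$ be as in Proposition~\ref{prop:nonvanishing}. Put
$\xi_i=\sum_{j\ge1}\varphi^{-j}(x_i)\pi^j$ and $\xi=(\xi_1,\dots,\xi_r)$. Then the
vectors $\mu_a(\xi)$, for $a\ne0$, span $D^r\ls\pi$ over $\cF\ls\pi$.
\end{lem}

\begin{proof}
Suppose that their annihilator $\mathcal R\subset(D^\vee)^r\ls\pi$ is nonzero. It
consists of the linear forms $\lambda$ such that $\lambda(\xi)\in\cF\ls\pi$. Since
$\varphi(\xi_i)=\pi(\xi_i+x_i)$, it is stable under $\varphi$.

The $\varphi$-module $D^\vee\ls\pi$ is simple: a stable subspace, intersected with
$D^\vee\ps\pi$ and reduced modulo $\pi$, gives a stable subspace of $D^\vee$ of the
same dimension. Its ring of endomorphisms is $k\ls\pi$, as one sees coefficient by
coefficient. Hence $\mathcal R$ contains the image of a map
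$\lambda\mapsto(\gamma_1\lambda,\dots,\gamma_r\lambda)$, where the
$\gamma_i=\sum_n\gamma_{i,n}\pi^n\in k\ps\pi$ are not all zero. This means that
$\eta=\sum_i\gamma_i\xi_i$ has all its coefficients $\eta_n$ in $D$. We have
$\eta_0=0$ and
\begin{equation}
\label{eq:eta}
(\varphi-\pi)\eta=\pi\sum_i\gamma_ix_i,\qquad\text{that is,}\qquad
\varphi(\eta_{n+1})=\eta_n+\sum_i\gamma_{i,n}x_i .
\end{equation}

Let $B$ be the matrix of $\varphi$ in a basis of $D$. In coordinates,
$\eta_{n+1}(\varpi^q)=B^{-1}(\eta_n+\sum_i\gamma_{i,n}x_i)$. For
$b\in\mathbb P^1(\bar k)$, let $\nu_n(b)\ge0$ be the order of the pole of $\eta_n$ at
$b$. Let $m(b)\ge0$ be the largest order of a pole at $b$ of $B^{-1}$ and of the
$B^{-1}x_i$. The map $\varpi\mapsto\varpi^q$ is bijective on $\mathbb P^1(\bar k)$,
and it has ramification index $q$ everywhere. Hence
$q\,\nu_{n+1}(b^q)\le\nu_n(b)+m(b)$, and by induction
\[
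\nu_n(b)\le\sum_{j\ge1}q^{-j}\,m\big(b^{1/q^j}\big).
\]
The right-hand side does not depend on $n$, and its sum over all $b$ is finite. It
is thus less than $1$ for almost all $b$. Consequently, all the $\eta_n$ lie in one
finite dimensional $k$-subspace $D_0$ of $D$.

Equation~\eqref{eq:eta} is now a finite homogeneous linear system with coefficients
in $k[\pi]$, whose unknowns are the $\gamma_i$ and the coordinates of $\eta$ in a
basis of $D_0$. It has a solution over $k\ls\pi$ with $(\gamma_i)\ne0$, so it has one
over $k[\pi]$. To the latter we apply the $k$-linear map $D[\pi]\to D$,
$y\pi^n\mapsto\varphi^ny$, which kills $(\varphi-\pi)D[\pi]$. We get
$\sum_i\varphi\,\gamma_i(\varphi)\,x_i=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonvanishing}]
Let $W\subset\wt D^\vee$ be the space of linear forms $\lambda$ such that
$\limsup_{j\to\infty}|\lambda(\varphi^jx_i)|^{1/q^j}\le\varepsilon$ for all $i$. It
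is stable under $\varphi$. By Lemma~\ref{lem:descent}, it is the dual of $\wt{D'}$
for a quotient $\varphi$-module $D'$ of $F\otimes D$. The image of $P$ has finite
dimension over the complete field $\wt F$, so every linear form on it is bounded.
Therefore $P$ factors through $\wt{D'}$.

From now on, we view the $x_i$ and $\xi_i$ in $D'$. There $\|x_i\|\le\varepsilon$,
so the series $g_i=\sum_{j\in\ZZ}\varphi^j(x_i)z^j$ have their coordinates in
$\mathcal B_{\wt F}$. We claim that, for $0\le l\le r$, \emph{no nonzero $l$-linear
form on $\wt{D'}$ vanishes at $(g_1,\dots,g_l)$.} For $l=r$, this says that the
coefficients of $g_1\otimes\dots\otimes g_r$ span $\wt{D'}^{\otimes r}$. The
proposition will follow, since $\det(P(\cdot),\dots,P(\cdot))$ is a nonzero
multilinear map to $\Omega$.

The claim is clear for $l=0$. Suppose that it holds for $l-1$ and fails for $l$.
As $\varphi(g_i)=\pi g_i$, the forms vanishing at $(g_1,\dots,g_l)$ make up a
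$\varphi$-stable space. By Lemma~\ref{lem:descent}, it contains a nonzero form
$\omega$ defined over $F$. For $n\ge0$, write
\[
g_i=g_{i,n}+\pi^n\varphi^{-n}(\xi_i),\qquad g_{i,n}=\sum_{j\ge-n}\varphi^j(x_i)z^j .
\]
The series $g_{i,n}$ and $\varphi^{-n}(\xi_i)$ are bounded independently of $n$.
Define a linear form on $(D')^r$ by
\[
\lambda_n(u_1,\dots,u_r)=\sum_{i\le l}\omega(g_{1,n},\dots,u_i,\dots,g_{l,n}).
\]
Expanding $\omega(g_1,\dots,g_l)=0$, we obtain
\[
\omega(g_{1,n},\dots,g_{l,n})+\pi^n\lambda_n\big(\varphi^{-n}\xi\big)=O(2^{-2n}).
\]
Both the first term and $\lambda_n$ have their coefficients in the field
$\varphi^{-n}(F)$. For $a\ne0$, the operator $\varphi^{-n}\mu_a\varphi^n$ is linear
over this field, vanishes on it, and is bounded independently of $n$. Applying it
gives
\begin{equation}
\label{eq:lambdan}
\lambda_n\big(\varphi^{-n}\mu_a(\xi)\big)=O(2^{-n}).
\end{equation}
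By Lemma~\ref{lem:span}, we can choose a basis $\zeta_1,\dots,\zeta_\nu$ of
$(D')^r\ls\pi$ among the $\mu_a(\xi)$ with $a\ne0$. The $\varphi^{-n}(\zeta_i)$ are
bounded independently of $n$. Their exterior product
$\varphi^{-n}(\zeta_1\wedge\dots\wedge\zeta_\nu)$ stays away from $0$, because
$\|\varphi^{-n}y\|\to1$ for every $y\ne0$. Cramer's rule and~\eqref{eq:lambdan} then
show that $\lambda_n\to0$. In the limit, $\omega(g_1,\dots,g_{l-1},u)=0$ for all
$u\in D'$. By induction $\omega=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}
\label{ssec:proofdensity}

The ideal $J$ plays no role, and by~\eqref{eq:devissage} we may assume that $M$ is
simple. If $v$ is finite, let $t$ generate a power of $v$. Otherwise, let $t\in A$ be
any nonconstant element. In both cases, $v$ is the only place of $K$ above its
restriction to $\FF(t)$, so the conjugates of $L(M;\tau)$ over $\FF(t)$ all have the
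same number of zeros in each disc. By Lemma~\ref{lem:restriction}, it is enough to
treat $M_0$, hence its composition factors. If $h(M)=0$, then $L(M;\tau)=1$ by
Theorem~\ref{thm:reduced}. We are reduced to the following situation:
\begin{center}
$A=\FF[t]$, \ $L/K$ is purely inseparable, \ $v\in\{\infty,(t)\}$, \ $M$ is simple, \ $h(M)>0$.
\end{center}

Put $N=N_M$, and write $X$ for right multiplication by $\theta$. The fraction field
of $A\otimes L^\flat$ is $K(X^{1/q^\infty})$. Let $\cN$ be the extension of $N$ to
this field. A nonzero $f\in K(X^{1/q^\infty})$ has a value $f(t^{q^m})\in K^\times$
for all large $m$. By~\eqref{eq:cj}, we can thus attach to each $y\in\cN$ a sequence
$c_m(y)\in V^\circ$, defined for large $m$, in such a way that
\begin{equation}
\label{eq:germ}
c_m(fy)=f(t^{q^m})\,c_m(y)\qquad(m\gg0).
\end{equation}

\begin{lem}
\label{lem:cN}
The space $\cN$ is finite dimensional and contains $N$, and $\tau$ acts bijectively
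on it. It has no $\tau$-stable subspace other than $0$ and $\cN$. Its algebra of
endomorphisms commuting with $\tau$ is $K\otimes_A\End(N)$.
\end{lem}

\begin{proof}
Over the principal ideal domain $K(X^{1/q^\infty})[\tau]$, the module $\cN$ is the
cokernel of the square matrix $t-\phi_t$, whose constant term is invertible. So
$\cN$ is torsion, hence finite dimensional. Moreover $\tau$ is surjective on it,
hence bijective.

If the kernel of $N\to\cN$ were nonzero, it would have finite codimension. Then $\cN$
would vanish, and~\eqref{eq:germ} would give $h(M)=0$. Likewise, a nonzero stable
subspace of $\cN$ meets $N$ in a submodule of finite codimension, so it is $\cN$.
Finally, if $f$ is an endomorphism of $\cN$, then $N\cap f^{-1}(N)$ is nonzero. It
has finite codimension, and Lemma~\ref{lem:isogeny} applies.
\end{proof}

Thus $K\otimes_A\End(N)$ is a division algebra. It acts on $V^\circ\ne0$, so it has
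finite dimension over $K$. Let $k$ be a maximal subfield of it, and put
$r=\dim_kV^\circ$. Choose $\beta_l\in\End(N)$ forming a $K$-basis of $k$. After
enlarging $L$ inside $L^\flat$, we may assume that they are defined over $L$.

Take $J$ so small that the $\beta_l$ map $E_M(J[\tau])$ to $E_M(R[\tau])$ and, if $v$
is finite, that Lemma~\ref{lem:formal}.(ii) applies above $v$. By
Theorem~\ref{thm:reduced} and Lemma~\ref{lem:constant}, there are
$u_1,\dots,u_r\in U_M^{(J),\circ}$ whose constant terms form a $k$-basis of
$V^\circ$. We use this basis to identify $V^\circ$ with $k^r$, and we set
\[
x_i=\exp_M(u_i)\in N,\qquad
\Theta=\mathrm{det}_k(u_1,\dots,u_r)=\sum_na_n\tau^n\in k\ps\tau .
\]
The $h(M)$ series $d\beta_l(u_i)$ lie in $U_M^\circ$. Their determinant, in the
$K$-basis formed by their constant terms, is $\Nm_{k/K}\Theta$. By
Theorem~\ref{thm:reduced},
\[
L(M;\tau)\doteq\Nm_{k/K}\Theta .
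\]
As $h(M)=r\,[k:K]$, the next lemma completes the proof of Theorem~\ref{thm:density}.

\begin{lem}
For every $K$-embedding $k\hookrightarrow\CC_v$, the series $\Theta$ has density $r$.
\end{lem}

\begin{proof}
We have $|c_j(x_i)|_v\le C\varepsilon^{q^j}$ for some $\varepsilon<1$, so
$|a_n|_v\le C^r\varepsilon^{q^{n/r}}$. This is the lower bound in~\eqref{eq:NP}. For
the upper bound, it suffices to find an integer $C'$ such that
\begin{equation}
\label{eq:lower}
\max_{|n|\le C'}|a_{rm+n}|_v^{1/q^m}\ge1/C'\qquad\text{for all large }m .
\end{equation}
Suppose that there is none. Choose $m_1<m_2<\cdots$ such that~\eqref{eq:lower} fails
for $C'=l$ and $m=m_l$. Let $\mathfrak U$ be a nonprincipal ultrafilter containing
the set of the $m_l$. Then
\begin{equation}
\label{eq:absurd}
\lim_{\mathfrak U}|a_{rm+n}|_v^{1/q^m}=0\qquad\text{for all }n\in\ZZ .
\end{equation}

Consider the ring of sequences $(b_m)_{m\gg0}$ in $k$ such that $|b_m|_v^{1/q^m}$ is
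bounded. On it, $\lim_{\mathfrak U}|b_m|_v^{1/q^m}$ is a multiplicative ultrametric
seminorm. The quotient by its kernel is a valued field, whose completion we call
$\Omega$. The map $f\mapsto(f(t^{q^m}))_m$ embeds $k(X^{1/q^\infty})$ in $\Omega$.
The induced absolute value is trivial on $k$ and has $|X|=|t|_v$.

The space $\cN$ is a vector space over $k(X^{1/q^\infty})$, and~\eqref{eq:germ} holds
for $f$ in this field. Let $\varphi$ be the inverse of $\tau$ on $\cN$. It is
semilinear for $X\mapsto X^q$, and $c_m(\varphi y)=c_{m+1}(y)$. Choose a basis of
$\cN$. The matrix $B$ of $\varphi$ and the coordinates of the $x_i$ lie in
$k(X^{1/q^\nu})$ for some $\nu$. Put $\varpi=X^{\pm1/q^\nu}$, with the sign such that
$|\varpi|<1$, so that $\Omega$ is an extension of $\wt F$. Let $D$ be the
$\cF$-span of our basis.

By Lemma~\ref{lem:cN}, the $\varphi$-module $D$ is simple. Moreover $\End(D)=k$,
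because $k$ is its own centralizer in the division algebra. The $u_i$ are independent
over $k[\tau]$, since their constant terms are independent over $k$. Hence the $x_i$
are independent over $k[\varphi]$.

Let $P_m$ be the matrix whose columns are the values of $c_m$ on the basis. For $m$
at least some $m_0$, the matrix $B(t^{q^m})$ is invertible and
$P_{m+1}=P_m\,B(t^{q^m})$. So the column space of $P_m$ does not depend on $m$. It
contains $c_m(y)$ for each $y\in N$ and large $m$. By minimality of the core, it is
all of $V^\circ$, that is, $P_{m_0}$ has rank $r$. Now the product
$B(t^{q^{m_0}})\cdots B(t^{q^{m-1}})$ and its inverse have entries bounded by
$C^{q^m}$ for some $C$. This sequence of products therefore defines an invertible
matrix over $\Omega$. We conclude that $y\mapsto(c_m(y))_m$ extends to a linear map
$P:\wt D\to\Omega^r$ whose image spans $\Omega^r$.

For $j\in\ZZ$, the vector $P(\varphi^jx_i)=(c_{m+j}(x_i))_m$ has norm at most
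$\varepsilon^{q^j}$. So Proposition~\ref{prop:nonvanishing} applies. On the other hand,
\[
a_{rm+n}=\sum_{j_1+\dots+j_r=n}\det\big(c_{m+j_1}(x_1),\dots,c_{m+j_r}(x_r)\big).
\]
Given $j_0$, the terms with $\max j_i\le j_0$ are indexed by a finite set independent
of $m$, and the other terms have norm at most $C^r\varepsilon^{q^{m+j_0}}$. Letting
$j_0$ grow, we see that $(a_{rm+n})_m\in\Omega$ is the coefficient of $z^n$ in
$\det(G_1,\dots,G_r)$. This determinant is nonzero, which
contradicts~\eqref{eq:absurd}.
\end{proof}

\subsection{Minimality and superconvergence}

Following \cite[\S4.2]{CGL}, a series $\sum a_n\tau^n$ over $K_\infty$ is
\emph{$\alpha$-superconvergent} if $|a_n|=O(\varepsilon^{q^{\alpha n}})$ for some
$\varepsilon<1$. By a \emph{coordinate of a unit}, we mean a coordinate in a
$K$-basis of the Lie algebra, for any $A$-motive over any finite extension of $K$.

\begin{cor}
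\label{cor:minimal}
\begin{enumerate}
\item The series $L^{(J)}(M;\tau)$ is $\alpha$-superconvergent if and only if
$\alpha\cdot\hss(M)\le1$.
\item The least degree of a polynomial over $K_\infty(\tau)$ which expresses
$L^{(J)}(M;\tau)$ in terms of coordinates of units is $\hss(M)$.
\item At each place $v$, the zeros of $L^{(J)}(M;\tau)$ have bounded multiplicity and
bounded degree over~$K_v$.
\end{enumerate}
\end{cor}

\begin{proof}
The series is entire at $\infty$ by Theorem~\ref{thm:CGL}. If $\hss(M)=0$, it has
finitely many zeros, so it is a polynomial and everything is clear. Otherwise, (i)
follows from~\eqref{eq:NP}.

Theorem~\ref{thm:reduced} and~\eqref{eq:devissage} give an expression of degree
$\hss(M)$. Given one of degree $l$, we clear its denominators.
Theorem~\ref{thm:CGL}.(iii) shows that a nonzero polynomial multiple of
$L^{(J)}(M;\tau)$ is $\frac1l$-superconvergent. This multiple has density $\hss(M)$,
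so $l\ge\hss(M)$ by~\eqref{eq:NP}. This proves~(ii).

For~(iii), Theorem~\ref{thm:density} bounds the number of zeros of any given absolute
value.
\end{proof}

The conjecture of \cite[\S4.2]{CGL} asserts that $L^{(J)}(M;\tau)$ is
$\frac1w$-superconvergent. It therefore holds exactly when $\hss(M)\le w$, and this
can fail even for simple motives.

\begin{prop}
Let $A=R=\FF[t]$ and $d\ge2$. Let $S\in M_d(\FF)$ be the upper triangular nilpotent
Jordan block, and let $B$ be the permutation matrix obtained from $S$ by putting $1$
in the lower left corner. The motive defined by $\phi_t=\theta+S+B\tau$ is simple,
and it has $w=1$ and $h(M)=d$.
\end{prop}

\begin{proof}
We have $w=\dim V/SV=1$. By~\eqref{eq:rec},
$(\theta-\theta^{q^j})\ell_j+S\ell_j-\ell_jS=\ell_{j-1}B$. Hence, at $\infty$,
\[
\ell_j=\big(B^j+O(\theta^{-1})\big)\cdot\prod_{i=1}^j(\theta-\theta^{q^i})^{-1}.
\]
An element $a\in A$ acts on $V$ by $a(\theta+S)=a(\theta)(1+O(\theta^{-1}))$. So the
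columns of each $\ell_j$ are independent over $K$, and $h(M)=d$.

The standard basis of $N_M$ is a basis over $L^\flat[t]$, in which $\tau$ has matrix
$(t-X-S)B^{-1}$. A submotive other than $0$ and $N_M$ has infinite dimension and
codimension over $L^\flat$. It thus gives a nonzero proper $\tau$-stable subspace of
$\cN$. Intersect this subspace with the standard lattice over the valuation ring at
$X=0$, and reduce. We get a nonzero proper subspace of $K^d$ which is stable under
$(t-S)B^{-1}$. Up to sign, the characteristic polynomial of this matrix is
\[
\det(t-S-TB)=t^d-T(1+T)^{d-1}.
\]
It is irreducible by Eisenstein's criterion at $T$ and Gauss's lemma, a contradiction.
\end{proof}

\section{The nondeterminantal class formula}
\label{sec:nondet}

This section proves Theorem~B. We fix a $K$-basis of $V$. It gives a norm on
$\End_K(V)$, and a Gauss norm on the ring $M_d(K_\infty\tate)$ of endomorphisms of
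$\Lie_M(L_\infty\tate)$.

\subsection{Inverting one prime}

The argument is that of \cite[\S3.2]{CGL}, combined with strong approximation.

\begin{proof}[Proof of Theorem~B.(i)]
Put $A'=A[1/v]$. Let $\beta$ be the automorphism of Theorem~\ref{thm:CGL}.(i), and
let $\Delta$ be the diagonal matrix with entries $L^{(J)}(M;\tau),1,\dots,1$. Write
$J\Lambda=\bigoplus\mathfrak a_ie_i$ with fractional ideals $\mathfrak a_i$ of $A$.
The ring $K_\infty\tate$ is Euclidean and $\det(\beta^{-1}\Delta)=1$. So
$\beta^{-1}\Delta$ is a product of elementary matrices in the basis $(e_i)$.

By strong approximation, each $\mathfrak a_i\mathfrak a_j^{-1}A'[\tau]$ is dense in
$K_\infty\tate$. Therefore $\beta^{-1}\Delta$ is a limit of automorphisms $\gamma$ of
$A'\otimes_A\Lie_M(J[\tau])$. We choose $\alpha^{(J)}=\beta\gamma$ within
$q^{-\deg J}$ of $\Delta$, and conclude by Theorem~\ref{thm:CGL}.(ii).
\end{proof}

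\subsection{The obstruction over $A$}

We now assume that the formula holds over $A$, with maps $\alpha^{(J)}$. As
$U_M^{(J)}\subset V\ps\tau$, these lie in $\End_K(V)\ps\tau$. We fix coordinates and
set, for $g\in L$,
\[
\psi_g=\exp_M\circ\, g\circ\log_M=\sum_j\psi_{g,j}\tau^j\in M_e(L\ps\tau).
\]
The map $g\mapsto\psi_g$ is a morphism of $\FF$-algebras, and $\psi_g$ commutes with
the $\phi_a$.

Let $b_0\in A$ be a nonconstant $Q$-th power, so that it acts on $V$ as a homothety.
Choose $\varepsilon<1$ such that $\End_A(\Lambda)$ has no nonzero element of norm at
most $|b_0|\varepsilon$. Choose an ideal $J_1$ such that
$\|\alpha^{(J)}-\id\|\le\varepsilon$ for all $J\subset J_1$, and such that the
coordinates form a basis of $M$ at all primes not dividing $J_1$.

\begin{prop}
\label{prop:integral}
Let $\q\nmid J_1$ be a maximal ideal of $R$, and let $O=R_\q$. Then $\psi_g$ has
coefficients in $M_e(O)$ for all $g\in O$.
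\end{prop}

We argue by induction. Let $n\ge1$, and assume that $\psi_{g,j}\in M_e(O)$ for all
$j<n$ and $g\in O$. Let $\delta(g)\in M_e(L/O)$ be the class of $\psi_{g,n}$. The map
$\delta$ is $\FF$-linear. Some power of $\q O$ lies in its kernel and kills its
image. From $\psi_{gg'}=\psi_g\psi_{g'}$, we get
\begin{equation}
\label{eq:derivation}
\delta(gg')=g\,\delta(g')+g'^{\,q^n}\delta(g).
\end{equation}

An element $y\in M_e(L/O)$ is determined by the map $x\mapsto yx^{(n)}$ from
$\Lambda$ to $V/\Lambda_\q$, and $V/\Lambda_\q$ is a direct summand of $V/\Lambda$.
We say that $y$ is \emph{small} if the resulting map $\Lambda\to V/\Lambda$ is
induced by some $\gamma\in\End_K(V)$ with $\|\gamma\|\le\varepsilon$.

\begin{lem}
\label{lem:small}
The small elements form an $\FF$-vector space which contains no nonzero
$O$-submodule. It contains $\kappa(g)=g^{-1}\delta(g)$ for every $g\in O^\times$.
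\end{lem}

\begin{proof}
Suppose that $b_0^iy$ is small for all $i\ge0$, with lift $\gamma_i$. Then
$\gamma_{i+1}-b_0\gamma_i$ lies in $\End_A(\Lambda)$ and has norm at most
$|b_0|\varepsilon$, so it vanishes. Thus $\gamma_i=b_0^i\gamma_0$ is bounded, which
forces $y=0$.

Now let $g\in O^\times$. Take an ideal $I\subset J_1$, prime to $\q$, such that
$I\,c_j(y_i)\subset\Lambda_\p$ for all $i$, all $j\le n$ and all $\p\ne\q$. Choose
$f,f'\in I$ with $f\equiv1$ and $f'\equiv g$ modulo a large power of $\q$. Nonzero
ideals of $R$ are cocompact in $L_\infty$. We may therefore take $f$ and $f'$ within
a bounded distance of $b_0^\nu$, with $\nu$ as large as we wish. Then conjugation by
the homotheties $f$ and $f'$ preserves the norm of $\End_K(V)$. So
\[
\beta=f^{-1}\alpha^{(fR)}f\qquad\text{and}\qquad\beta'=f'^{-1}\alpha^{(f'R)}f'
\]
are within $\varepsilon$ of the identity. Their constant terms lie in
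$\End_A(\Lambda)$, hence equal the identity. For $x\in\Lambda$, the series $f\beta x$
is an $fR$-unit. By~\eqref{eq:cj} and the choice of $I$, the coefficients of $\beta$
up to order $n$ thus map $\Lambda$ to $\Lambda_\p$ for all $\p\ne\q$. The same holds
for $\beta'$.

Suppose that $\beta-\beta'\equiv\gamma\tau^j\pmod{\tau^{j+1}}$, with $1\le j\le n$.
For $x\in\Lambda$, the points $\zeta=\exp_M(f\beta x)$ and
$\zeta'=\exp_M(f'\beta'x)$ are integral at $\q$, and
\[
\psi_{f'/f}(\zeta)-\zeta'=\exp_M\big(f'(\beta-\beta')x\big)
\equiv f'\gamma(x)\,\tau^j\pmod{\tau^{j+1}}.
\]
If $j<n$, this shows that $\gamma(x)\in\Lambda_\q$. Then $\gamma\in\End_A(\Lambda)$,
and so $\gamma=0$. We may thus take $j=n$. We then find
$f'\gamma(x)\equiv\delta(f'/f)(fx)^{(n)}$ modulo $\Lambda_\q$, that is,
$\gamma(x)\equiv\kappa(g)x^{(n)}$. Hence $\kappa(g)$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:integral}]
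Let $Y$ be the $\FF$-span of $\kappa(O^\times)$. Every element of $O$ is a sum of
units, so it is enough to show that $Y=0$. By Lemma~\ref{lem:small}, $Y$ contains no
nonzero $O$-submodule. Equation~\eqref{eq:derivation} reads
\[
\kappa(gg')=\kappa(g')+g'^{\,q^n-1}\kappa(g).
\]
So $Y$ is stable under the $(q^n-1)$-th powers of units. Modulo any power of $\q$,
these include all of $1+\q O$. Hence $\q O\cdot Y\subset Y$, and this $O$-submodule
must vanish. In particular $\q$ kills $\delta(O)$.

For $b\in\q O$ and $g\in O$, we now have $\delta(b)=\kappa(1+b)\in Y$ and
$\delta(gb)=g\,\delta(b)$. Thus $\delta(\q O)$ is an $O$-submodule of $Y$, so it
vanishes, and $\kappa$ factors through $\FF_\q^\times$.

If $g^{q^n}=g$ on $\FF_\q$, then $\kappa$ is a homomorphism from a group of order
prime to $p$ to an $\FF$-vector space, so it is zero. Otherwise, let $g$ generate
$\FF_\q$ over $\FF$. Then $g^{q^n}\ne g$, and
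\[
\frac{g^{q^n-1}-1}{(g+1)^{q^n-1}-1}=1+\frac1g .
\]
So the $(q^n-1)$-th powers generate the $\FF$-algebra $\FF_\q$. Then $Y$ is an
$O$-module, and again $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem~B.(ii)]
Let $J$ be a large power of $J_1$. Each $\widehat U_\p^{(J)}$ is stable under the
homotheties $g\in R$. This follows from Proposition~\ref{prop:integral} if
$\p\nmid J$, and from Lemma~\ref{lem:formal}.(ii) if $\p\mid J$. By
Lemma~\ref{lem:formal}.(i), $U_M^{(J)}$ is stable as well. So $\psi_g$ maps
$\exp_M(U_M^{(J)})$ into $N_M$.

The set $\exp_M(U_M^{(J)})$ contains $e$ elements whose constant terms are
independent over $L$. It therefore generates a submodule of finite codimension of
$N_M$. Lemma~\ref{lem:isogeny}, with $\mathcal M=E_M(L^\flat\ps\tau)$, gives a
nonzero $a\in A$ such that $\phi_a\psi_g$ is a polynomial in $\tau$. This polynomial
is an element of $\End_L(E)$, with differential $a\cdot g$. This proves the assertion
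for $g\in R$. It extends to $L$, because every element of $L$ has the form $g/a^Q$.
\end{proof}

\begin{cor}
If $M$ is simple and satisfies the nondeterminantal class formula over $A$, then
$\mathfrak jV=0$. In particular, the formula fails for the $n$-th tensor power of the
Carlitz module, for all $n\ge2$ and all $L$.
\end{cor}

\begin{proof}
By Theorem~B.(ii), the nilpotent operators $a\otimes1-1\otimes a$ lie in the image of
the division algebra $\End(\mathbf N_M)$, so they vanish. A tensor power of the
Carlitz module is simple, because its comotive is free of rank one over $L^\flat[t]$.
For $n\ge2$, the operator $t-\theta$ is nonzero on its Lie algebra.
\end{proof}

\subsection{Drinfeld modules}

\begin{proof}[Proof of Theorem~B.(iii)]
For a Drinfeld module, the differential embeds $K\otimes_A\End_L(E)$ in $L$. The
condition is therefore necessary by~(ii).

Assume that it holds. By the theory of endomorphism rings of Drinfeld modules
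\cite[\S4.7]{goss}, the field $L$ has a single place above $\infty$, and there is an
$L$-isogeny $f$ from $E$ to a Drinfeld $R$-module $E'$. We scale the coordinate of
$E'$ so that $df=1$, which gives $\log_{E'}\circ f=\log_E$. Let $M'$ be a model of
$E'$, as a motive with coefficient ring $R$. Let $\mathfrak c$ be the fractional
ideal such that $\Lambda=\mathfrak c\cdot\Lie_{M'}(R)$.

We compare the formal $J$-units of $M$ with the formal $J\mathfrak c$-units of $M'$.
At almost all $\p$, the series $f$ is a unit of $R_\p\ps\tau$, and the two local
modules agree for every $J$. At the remaining primes, they agree for small $J$ by
Lemma~\ref{lem:formal}.(ii). Applying Theorem~\ref{thm:CGL} to $M'$, for which $d=1$,
we obtain
\[
U_M^{(J)}=U_{M'}^{(J\mathfrak c)}=L^{(J\mathfrak c)}(M';\tau)\cdot\Lie_M(J[\tau])
\]
for small $J$. Here $L^{(J\mathfrak c)}(M';\tau)$ lies in the commutative Tate algebra
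over $L_\infty$ and tends to $1$. We take for $\alpha^{(J)}$ the multiplication by
this series when $J$ is small, and the automorphism of Theorem~\ref{thm:CGL}.(i)
otherwise.
\end{proof}

\end{document}
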